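# The Fréchet distance to a preprocessed curve can be approximated within a polylogarithmic factor in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study approximate distance queries under the discrete Fréchet distance. Recent fast approximation algorithms repeatedly replace pieces of one curve by pieces of the other. Each round multiplies the error, and the number of rounds grows as the running time approaches linear. We show that $O(\log\log n)$ rounds suffice if one curve is known in advance. A curve with $n$ vertices in an arbitrary metric space can be preprocessed in polynomial time, so that its distance to any query curve with $m$ vertices can be approximated within a factor $O(\log^{12} n)$ in $m\log^{O(1)} n$ time. No assumption is made on the shape of either curve. We also obtain a polylogarithmic approximation in near-linear total time for finding a polynomially shorter pattern in a long curve.

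## 1 Introduction

Many applications compare a fixed reference curve, such as a route or a coastline, to a large number of recorded curves. The Fréchet distance suits this task because it respects the order of the points on both curves. Its computation, however, takes roughly quadratic time, which far exceeds the time to read a query.

The cost comes from the reachable free space, which may break into many fragments. Buchin, Driemel and Speckmann [6] showed that fragmentation makes the shortcut Fréchet distance NP-hard, and that an approximation algorithm can suppress it. The classic distance has only polynomially many fragments, but a near-linear algorithm still cannot visit them. We show that each part of a query either has a place with few fragments, or has so many that a random one leads to a matching.

**Related work.** The continuous and the discrete Fréchet distance can be computed in roughly quadratic time [1, 12]. Under the Orthogonal Vectors hypothesis there is no strongly subquadratic algorithm [3], even for approximation factors below 3 [5]. For the discrete distance, an $\alpha$-approximation takes $O(n\log n+n^2/\alpha^2)$ time [7], improving on [4]. This gives a factor of about $\sqrt n$ in $n\log^{O(1)}n$ time.

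Cheng, Huang and Zhang [8] obtained the first constant factor in strongly subquadratic time. Van der Horst and Ophelders [14] achieve the factor $3+\varepsilon$ in $\tilde O(n^{5/3})$ time. In fixed dimension, Huang, Wang and Zhang [15] achieve $O(n^{1+\varepsilon})$ time for each fixed $\varepsilon>0$, with factor $\exp(\exp(O(\varepsilon^{-1}\log(2/\varepsilon))))$. These algorithms use no preprocessing.

Driemel and Har-Peled [10] gave a constant-factor distance oracle for the continuous distance, with query time roughly quadratic in the size of the query. The $(1+\varepsilon)$-approximate oracles of [11, 13] need space exponential in that size. To our knowledge, no earlier structure of polynomial size combines a polylogarithmic factor with $m\log^{O(1)}n$ query time.

We borrow several ideas. Planarity of the free space goes back to [1], greedy simplification to [2, 10], and surrogate subcurves to [8]. The cursor search of Section 3.2 is adapted from [15]. Lemma 3 is a sampling argument in the style of Clarkson [9]. Our distinction between rare and repetitive pieces resembles the one behind string synchronizing sets [16].

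**Results and Organization.** We give a data structure of polynomial size with approximation factor $O(\log^{12}n)$ and query time $m\log^{O(1)}n$ (Theorem 10). Section 2 describes the structure. Section 3 describes and analyzes the query algorithm, and applies it to pattern search (Corollary 11). The result concerns the discrete distance, and it does require preprocessing. We do not obtain these bounds for two curves of equal size that are both unknown in advance. Section 4 discusses both limitations.

**Definitions.** A *curve* is a nonempty finite sequence of points in a metric space whose distances can be evaluated in constant time. We write $X[a,b]$ for the subcurve from index $a$ to index $b$. A *coupling* of two curves is a sequence of index pairs that leads from their first vertices to their last vertices, advancing one or both indices by one in each step. Its *cost* is the largest distance between paired vertices. The *discrete Fréchet distance* $d_F(X,Y)$ is the minimum cost of a coupling. It satisfies the triangle inequality. Logarithms are binary.

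## 2 Data structure

Until Section 3.4 we consider the following problem. The curve $P=p_1,\dots,p_n$ is preprocessed, and a query is a curve $Q=q_0,\dots,q_m$ with $1\le m<n$. If $Q$ is within distance 1 of a subcurve of $P$, we must find a subcurve of $P$ within distance $O(\log^{12}n)$ of $Q$.

### 2.1 General idea

Suppose that $k$ consecutive pieces of $Q$ have been replaced by similar subcurves of $P$. Using tables that compare $P$ to itself, we can find one subcurve for their union in $k$ passes over the relevant part of $P$. This multiplies the error by a constant. If only polylogarithmically many passes are affordable, we need $\Omega(\log n/\log\log n)$ rounds. We want to merge polynomially many pieces per round instead.

A pass is cheap if the piece contains a *cut*, a place where the reachable positions have a short description. To find cuts, we match $Q$ against a small family of curves called *hubs*. Hubs are built by repeated doubling, and each doubling increases their error only additively. They are compared to the original query, so errors from earlier rounds do not affect this test. The test is slow, but we run it only on a small fraction of $Q$.

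If no cut is found, the piece is covered by a few hubs, each of which matches $P$ along many separate corridors. Most corridors are thin. Hence a search from a random position quickly finds a subcurve for a long stretch of $Q$ at once.

### 2.2 Preliminaries

**Planar relations.** A relation $R$ on integers is *planar* if it is closed under coordinatewise minima and maxima. If $(x,y)\in R$, we call $x$ a *start* and $y$ an *end* of $R$. We write $R(x)$ and $R(Y)$ for images, and $RR'$ for the product that applies $R$ first. Let
$$\mathrm{Occ}_r(X;Y)=\{(x,y): x\le y,\ d_F(X,Y[x,y])\le r\},$$
and let $\mathrm{Occ}_r(X)=\mathrm{Occ}_r(X;P)$.

**Observation 1.**

(a) Products of planar relations are planar, and $\mathrm{Occ}_r(X;Y)$ is planar.

(b) Let $R$ be planar, with starts $x\le x'$. If $y\in R(x')$ and $y\le\max R(x)$, then $y\in R(x)$.

(c) Planar relations on $\ell$ consecutive integers can be stored in $O(\ell)$ space and multiplied in $O(\ell)$ time. For a pair in a product, an intermediate element can be found in $O(\log \ell)$ time.

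*Proof.* (a) For a product, take minima and maxima of the witnessing triples. The relation $\mathrm{Occ}_r(X;Y)$ is planar when $X$ is a single point. For longer $X$ it is a product of such relations, alternating with the planar relation that maps $z$ to $z$ and $z+1$.

(b) Take the minimum of $(x,\max R(x))$ and $(x',y)$.

(c) By (b) and its mirror image, $R(x)$ consists of all ends between $\min R(x)$ and $\max R(x)$. Both values are nondecreasing in $x$. We store them for $R$ and for its inverse. Let $Z$ be the set of ends of $R$ that are starts of $R'$. The first and last element of $Z$ in $[\min R(x),\max R(x)]$ determine the extreme elements of $RR'(x)$. An intermediate element is found by searching $Z$ in the intersection of two ranges. ∎

A *fragment* of $R(Y)$ is a maximal subset of $R(Y)$ whose elements are consecutive among the ends of $R$. The *width* of $R$ is the largest number of fragments of $R(Y)$ over all sets $Y$.

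**Placements.** A *window* is an index interval $u=[a,b]$ of $Q$ with $a<b$, and its length is $|u|=b-a$. It is *dyadic* if it has the form $[k2^i,(k+1)2^i]$. A *band* is an index interval $I$ of $P$, and $|I|$ is its number of indices.

A *placement* of $u$ with *error* $e$ is a nondecreasing map $\varphi$ from $u$ to the indices of $P$ such that
$$d_F\big(Q[c,c+1],\,P[\varphi(c),\varphi(c+1)]\big)\le e\qquad\text{for } a\le c<b .$$
Concatenating these couplings gives a coupling of cost at most $e$ through all pairs $(c,\varphi(c))$. Conversely, a coupling of $Q[a,b]$ with $P[x,y]$ gives a placement with $\varphi(a)=x$ and $\varphi(b)=y$. Placements restrict to subwindows. We call $P[\varphi(a),\varphi(b)]$ the *surrogate* of $u$. We say that $u$ *fits into* $I$ if it has a placement with error 1 and values in $I$.

**Observation 2.** Let $u=[a,b]$ have a placement with error $e$ and surrogate $X$.

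(a) If $d_F(Q[a,b],P[x,y])\le s$, then $(x,y)\in\mathrm{Occ}_{s+e}(X)$.

(b) Let $(x,y)\in \mathrm{Occ}_r(X)$, and suppose a witnessing coupling is stored as an array of first partners. In $O(|u|)$ time we obtain a placement of $u$ with error $r+e$ that starts at $x$ and ends at $y$.

*Proof.* Part (a) is the triangle inequality. For (b), send $a$ to $x$, send $b$ to $y$, and send each other index $c$ to the first partner of $\varphi(c)$. ∎

The same holds when $X$ is any curve coupled with $Q[a,b]$ at cost at most $e$.

### 2.3 Construction

**Global parameters.** Let $L=\lceil\log n\rceil+1$ and $\rho=2L+3$. Let $r_i=2i+1$, so that $r_{i+1}\le\rho$ for $i\le L$. Errors will be measured by
$$A(N)=3\rho\,(\log 2N)^{11}.$$

**Hubs.** For every band $I$ and every power of two $M\le n$, we construct hubs of levels $0,\dots,L$. The *candidates* of level 0 are the vertices of $P$. The candidates of level $i>0$ are the concatenations of two hubs of level $i-1$. The hubs of level $i$ are chosen among its candidates, so they have $2^i$ vertices.

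For a candidate $C$ of level $i$ and $x\in I$, let $\mathrm{far}(C,x)$ be the largest $y\in I$ with $(x,y)\in\mathrm{Occ}_{r_i+1}(C)$. If there is none, let it be $-\infty$. Define
$$X_C=\{x\in I:\ \mathrm{far}(C,x)>\mathrm{far}(H,x)\text{ for every hub $H$ of level } i\}.$$

**Lemma 3.** In expected polynomial time we can choose $O(ML)$ hubs per level such that $|X_C|\le |I|/M$ for every candidate $C$.

*Proof.* Fix a level. Call a candidate *bad* if it violates the bound for the hubs chosen so far. Add $2M$ independent, uniformly random bad candidates as hubs, and let $C$ be one further sample. By symmetry, for each $x$, the value $\mathrm{far}(C,x)$ strictly exceeds those of all other samples with probability at most $1/(2M+1)$. By Markov's inequality, $C$ remains bad with probability less than $1/2$.

Thus, with probability at least $1/3$, a quarter of the bad candidates become good. We retry the round until this happens. The number of rounds is logarithmic in the number of candidates, which by induction is at most $n+O(ML)^2$. ∎

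**Narrow and wide hubs.** Let $e=A(M^2)$, and note that $e\ge2\rho+1$. For a hub $H$, let $F_H=\mathrm{Occ}_{\rho+1}(H)\cap I^2$ and
$$G_H=\{(x,y)\in\mathrm{Occ}_{4e}(H):\ x\text{ is a start and $y$ is an end of }F_H\}.$$
The relation $G_H$ is planar, contains $F_H$, and has the same starts and ends as $F_H$. We call $H$ *narrow* if $G_H$ has width at most $|I|/M+2$, and *wide* otherwise.

**Tables.** The *basic relations* are:

- the relations $\mathrm{Occ}_r(X)\cap I^2$, for subcurves $X$ of $P$;
- the relations $G_H$;
- the identity relations on the sets $X_C$ and on the bands.

We store two tables.

- **(T1)** For every subcurve of $P$ and every hub, we store an optimal coupling with every subcurve of $P$.
- **(T2)** Let $J$ be a set of consecutive ends of a basic relation, and let $\Pi$ be a product of at most four basic relations. We store $\Pi(J)$ in sorted order, together with its fragments with respect to the last factor. For each of its elements we store one witnessing chain from $J$.

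### 2.4 Size of the construction

**Lemma 4.** The data structure has polynomial size and can be built in expected polynomial time.

*Proof.* There are polynomially many hubs, each consisting of $O(n)$ vertices of $P$. The relation $\mathrm{Occ}_r(X)$ depends on $r$ only through its rank among the distances between vertices of $P$. Hence there are polynomially many basic relations and table entries.

It remains to compute widths. Each image $G_H(x)$ is an interval of ends. The width is the largest number of these intervals that are pairwise disjoint and nonadjacent, and the usual greedy algorithm finds it. ∎

## 3 Algorithms

The query algorithm first places every edge of $Q$ with error 1. For the edge $[c,c+1]$, it advances a pointer $z$ along $P$ until $p_z$ is within distance 1 of $q_c$ and $p_z$ or $p_{z+1}$ is within distance 1 of $q_{c+1}$. If $Q$ fits into $[1,n]$, the pointer never overtakes a witnessing coupling. So this step succeeds in $O(n)$ time. It also gives, for every vertex of $Q$, a vertex of $P$ within distance 1.

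For a power of two $B$, the *$B$-chunks* are the windows obtained by splitting $Q$ at the multiples of $B$.

### 3.1 The scan, jump and merge procedures

Fix a window $u$, a band $I$ and a power of two $M\le n$, and let $e=A(M^2)$. All hubs below belong to $(I,M)$.

A *cut* consists of an interval $[a,b]\subseteq u$, possibly with $a=b$, and a basic relation $G\subseteq I^2$ with the following properties.

1. The width of $G$ is at most $|I|/M+2$.
2. Every placement $\varphi$ of $u$ into $I$ with error 1 satisfies $(\varphi(a),\varphi(b))\in G$.
3. Let $(x,y)\in G$. If $a=b$, then $x=y$. Otherwise we can compute, in $O(b-a)$ time, a placement of $[a,b]$ from $x$ to $y$ with error $5e$.

**Lemma 5 (scan).** Given a window $w\subseteq u$, a procedure running in $O(ML^3|w|)$ time either returns a cut inside $w$ or establishes the following. All but at most $2L$ edges of $w$ are covered by at most $2L+1$ subwindows of $w$, each within distance $\rho$ of a wide hub.

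*Proof.* Let $z$ be the last index of $w$. Let $\lambda\le L$ be the least level with $2^\lambda>|w|+1$. Append to $Q[w]$ a wildcard at index $z+1$, which is considered close to every point. For all hubs of levels at most $\lambda$, compute the occurrences in this curve at the radii $r_1,\dots,r_{\lambda+1}$ and $\rho$. By Observation 1, each relation is obtained from those of the hub's two halves in $O(|w|)$ time. This takes $O(ML^3|w|)$ time in total.

Suppose first that a narrow hub $H$ is within distance $\rho$ of $Q[a,b]$ for a window $[a,b]\subseteq w$. We return $([a,b],G_H)$. Property 1 holds by definition, and Property 2 holds because $(\varphi(a),\varphi(b))\in F_H$. By recursively splitting the occurrence, we recover a coupling of $H$ with $Q[a,b]$ in $O(L|w|)$ time. Property 3 then follows from Observation 2(b) and (T1), as $4e+\rho\le5e$.

Otherwise we process the levels in order. Call $a\in w$ *$i$-settled* if $[a,z]$ is covered by at most $2i+1$ intervals, each within distance $\rho$ of a hub of level at most $i$, where each interval after the first starts at or immediately after the end of its predecessor. We either find a cut or maintain this invariant:

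> Every $a\in w$ is $i$-settled, or we know a hub of level $i$ within distance $r_{i+1}$ of some $Q[a,b]$ with $a+2^i-1\le b\le z$.

Consider an index $a$ at level $i$. If $i=0$, we know a candidate $C$ within distance $r_0$ of $Q[a,a]$.

If $i>0$, we may assume that $a$ is not known to be $(i-1)$-settled, so we know a hub for some $[a,c]$. If $c=z$, or if $c+1$ is known to be $(i-1)$-settled, then $a$ is $i$-settled. Otherwise we concatenate the hubs known for $a$ and $c+1$. In all remaining cases we therefore have a candidate $C$ of level $i$ within distance $r_i$ of $Q[a,b]$, where $a+2^i-1\le b\le z$.

We test whether some hub $H$ of level $i$ occurs at radius $r_{i+1}$ on an interval $[a,b']$ with $b'\ge b$. If one does and $b'\le z$, the invariant holds. If $b'=z+1$, a prefix of $H$ is within distance $r_{i+1}$ of $Q[a,z]$. This prefix is a concatenation of at most $i+1$ hubs, so $a$ is $i$-settled.

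If the test fails, we return $[a,a]$ with the identity on $X_C$. Properties 1 and 3 follow from Lemma 3 and the definition. For Property 2, let $\varphi$ be a placement of $u$ into $I$ with error 1, and let $x=\varphi(a)$. Then $\mathrm{far}(C,x)\ge\varphi(b)$. Suppose that $x\notin X_C$. Then some hub $H$ of level $i$ is within distance $r_i+1$ of $P[x,y]$ for some $y\ge\varphi(b)$. There are two cases.

- If $y\le\varphi(z)$, the coupling of $\varphi$ contains a pair $(b',y)$ with $b\le b'\le z$. So $H$ is within distance $r_i+2=r_{i+1}$ of $Q[a,b']$.
- If $y>\varphi(z)$, a prefix of $H$ is within distance $r_{i+1}$ of $Q[a,z]$. So $H$ occurs on $[a,z+1]$.

In both cases the test would have succeeded, a contradiction.

If no cut is returned, the first index of $w$ is $\lambda$-settled. Each interval of its cover that contains an edge belongs to a wide hub, since the first step excluded narrow ones. At most $2L$ edges lie between consecutive intervals. ∎

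**Lemma 6 (jump).** Suppose that all $M^2$-chunks have placements with error $e$. Given a dyadic window $v$ with $|v|>M^2$, a randomized procedure running in $O(L^2|v|)$ time returns either nothing or a placement of $v$ with error $3e$. If $v$ lies in a window within distance $\rho$ of a wide hub, the procedure succeeds with probability at least $1-n^{-c}$, for any prescribed constant $c$.

*Proof.* The window $v$ consists of $h=|v|/M^2$ chunks. Form a layered graph with a copy of $I$ at each chunk boundary. A chunk with surrogate $X$ contributes the edges $\mathrm{Occ}_{2e}(X)\cap I^2$. By Observation 2(b), a path through all layers gives a placement with error $3e$.

A *trial* picks a random node of the first layer and computes the reachable nodes layer by layer. It gives up when it has seen more than $4Mh$ nodes. Within a layer it treats the nodes in increasing order, and lists only successors beyond the largest one found so far. By Observation 1(b) this misses nothing, and by (T2) a trial takes $O(MhL)$ time. We run $O(ML)$ trials.

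Now let $v\subseteq[a,b]$, where $Q[a,b]$ is within distance $\rho$ of a wide hub $H$. Extend the graph to $[a,b]$, using restricted placements for partial chunks at the ends. Call a path *full* if it meets every layer of the extended graph. By Observation 2, every pair of $F_H$ is joined by a full path, since $2\rho+1\le e$. The ends of every full path form a pair of $\mathrm{Occ}_{4e}(H)$, since $3e+\rho\le4e$.

Choose $Y$ such that $G_H(Y)$ has $q>|I|/M+2$ fragments. Pick ends
$$y_1<z_1<y_2<\dots<z_{q-1}<y_q$$
with $y_k\in G_H(Y)$ and $z_k\notin G_H(Y)$. Pick $x_k\in Y$ with $(x_k,y_k)\in G_H$. As $x_k$ is a start of $F_H$, a full path $\alpha_k$ starts there. As $z_k$ is an end of $F_H$, a full path $\zeta_k$ joins a pair $(s_k,z_k)\in F_H$. No full path leads from any $x_k$ to any $z_l$, since that pair would belong to $G_H$.

Let $1<k<q$. We claim that every node reachable from $x_k$ lies strictly between $\zeta_{k-1}$ and $\zeta_k$. In the first layer we have $s_{k-1}<x_k<s_k$. Otherwise planarity of $G_H$, applied with $(x_k,y_k)$, would put $(x_k,z_{k-1})$ or $(x_k,z_k)$ in $G_H$. Next, suppose an edge leads from a reachable node strictly between the two paths to a node on or beyond one of them. Planarity then gives an edge from the same node onto that path. Following the path yields a full path from $x_k$ to $z_{k-1}$ or $z_k$, which is impossible. This proves the claim.

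In particular, $\alpha_k$ separates $\zeta_{k-1}$ from $\zeta_k$ in every layer. So the $q-2>|I|/M$ corridors between consecutive paths $\zeta_k$ are disjoint. The layers of $v$ have at most $2h|I|$ nodes. Hence at least half of the corridors contain at most $4Mh$ of these nodes. A trial succeeds if it starts on the path $\alpha_k$ of such a corridor, and this has probability at least $1/(2M)$. ∎

**Lemma 7 (merge).** Let $k$ cuts of $u$ be given, in order and with disjoint interiors. Suppose that each gap before, between and after them is partitioned into at most three windows that have placements with error $e'$. In $O\big(|u|+(k+1)(|I|/M+2)L\big)$ time we either fail or compute a placement of $u$ with error $\max(2e'+1,5e)$. We do not fail if $u$ fits into $I$.

*Proof.* Let $G_1,\dots,G_k$ be the relations of the cuts. For $0\le i\le k$, let $\Lambda_i$ be the product of the relations $\mathrm{Occ}_{e'+1}(X)\cap I^2$ over the surrogates $X$ of the $i$th gap. For an empty gap it is the identity on $I$. If $u$ fits into $I$, then
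$$\Lambda_0G_1\Lambda_1\cdots G_k\Lambda_k$$
is nonempty by Property 2 and Observation 2(a). Conversely, a chain witnessing a pair of this product gives the desired placement, by Property 3 and Observation 2(b).

Let $Y_0=I$ and $Y_i=(\Lambda_{i-1}G_i)(Y_{i-1})$. For $i\ge 1$, the set $Y_i$ is an image under $G_i$, so it has at most $q=|I|/M+2$ fragments. To compute them, process the fragments $J$ of $Y_{i-1}$ in increasing order. From the fragment list stored in (T2) for the image of $J$, copy only the part beyond the largest element found so far.

By Observation 1(b), nothing is missed. By the same observation, a later $J$ cannot fill a gap between two fragments copied from one list. Hence at most $2q$ pieces are copied, and the step takes $O(qL)$ time.

Finally, test the fragments of $Y_k$ against $\Lambda_k$. If one has a nonempty image, recover a chain backwards. At each cut, try its fragments in turn and use the witnesses in (T2). ∎

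### 3.2 The placement algorithm

A *cover* of a window $u$ is a partition into windows, called *items*. Each item has an integer *weight* $\omega\ge1$ and a placement with error $A(\omega)/3$. The weight of the cover is the sum of these weights. For example, the edges of $u$, each with weight 1, form a cover. The weights keep inaccurate placements from being passed too far down the recursion.

We describe a procedure **Place**$(u,I)$ that receives a cover of $u$ of weight $N\le n$. It either fails or returns a placement of $u$, not necessarily inside $I$. Let $g=9L^2$ and $N_0=\max\{2^{44},(2g)^8\}$.

If $N\le N_0$, we propagate the set $I$ through the relations $\mathrm{Occ}_{A(N)/3+1}(X)\cap I^2$ of all surrogates $X$. We return the placement given by any surviving chain, and fail if there is none. Otherwise we proceed as follows.

1. Let $M$ be the largest power of two with $M^8\le N$, and let $e=A(M^2)$. Note that $M\ge g$. We assume that the $M^2$-chunks already have placements with error $e$.
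2. Group the items greedily into *segments*, opening a new segment whenever the weight would exceed $N/M$. Each segment is a single item or has weight at most $N/M$. Two consecutive segments together weigh more than $N/M$, so there are at most $2M$ segments.
3. In each segment, run the jump procedure on every dyadic window longer than $M^2$. Call a dyadic window *easy* if its jump succeeded or if its length is at most $M^2$. Every easy window has a placement with error $3e$. The maximal easy windows partition the segment. The segment is *simple* if there are at most $M$ of them, and *complex* otherwise.
4. In each complex segment, form disjoint groups of $g$ consecutive maximal easy windows. Scan the shortest group to obtain a cut. Fail if no cut is returned.
5. Partition $u$ into *pieces*. Each complex segment is a piece and keeps its items. Each maximal sequence of simple segments is a piece. Its new items are its maximal easy windows from Step 3, each with weight $M^3$.
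6. A piece with one item already has a placement. Obtain placements for all other pieces by a cursor search in $I$.
7. Merge, using the cuts from Step 4 and the placements of the pieces.

**Cursor search.** We are given windows $u_1,u_2,\dots$ in order, each with a cover, and a band $I$. Start with the cursor $x=\min I$. For the window $u_j$, call **Place**$(u_j,[x,x+W]\cap I)$ for $W=|u_j|,2|u_j|,4|u_j|,\dots$ until a call succeeds. If a call whose band contains $\max I$ fails, the whole search fails. After a success, advance $x$ by the last value of $W$ that failed for $u_j$, if there was one.

**The query.** After placing the edges, consider $B=2,4,8,\dots$ until $B\ge m$. For each $B$, run a cursor search on the $B$-chunks in the band $[1,n]$, with each chunk covered by its edges. The last round places all of $Q$. Every call in round $B$ has $M^2<B$, so the placements assumed in Step 1 come from an earlier round.

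### 3.3 Analysis

We say that a jump *errs* if its window lies in a window within distance $\rho$ of a wide hub, but it returns nothing.

**Lemma 8.** A placement returned by **Place** for a cover of weight $N$ has error at most $A(N)$. If $u$ fits into $I$ and no jump errs, then **Place**$(u,I)$ does not fail.

*Proof.* We use induction on $N$. This also justifies the error bound assumed in Step 1, since $M^2<N$. For $N\le N_0$, both claims follow from Observation 2 and $2A(N)/3+1\le A(N)$.

Let $N>N_0$. Since $\log N\ge44$, we have $\log M\ge\frac18\log N-1\ge\frac1{10}\log 2N$. Therefore
$$A(N/M)\le0.9^{11}A(N)\le A(N)/3,\qquad A(M^3)\ge(4/3)^{11}A(M^2)\ge9e .$$
By the second inequality, the new items in Step 5 form valid covers. Each such cover has weight at most $2M\cdot M\cdot M^3\le N/M$. Hence every recursive call has weight at most $N/M$. By induction and the first inequality, every piece has a placement with error $e'=A(N)/3$ after Step 6.

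A gap between cuts meets at most three pieces, because no two pieces made of simple segments are adjacent. So Lemma 7 applies, and the resulting error is $\max(2e'+1,5e)\le A(N)$.

For the second claim, consider Step 4. Suppose the scan of a group returns no cut. Every window splits into at most $2L$ dyadic windows. By Lemma 5, and since no jump errs, the group is then covered by at most $2L(2L+1)+2L<g$ easy windows. Each of them lies in one maximal easy window, and the group consists of $g$ maximal ones. This is a contradiction.

Next let $\varphi$ be a placement of $u$ into $I$ with error 1. In Step 6, the cursor is never beyond the value of $\varphi$ at the start of the current piece. Indeed, if a call with parameter $W$ fails, then by induction $\varphi$ maps the end of that piece beyond $x+W$. Consequently, a call whose band contains $\max I$ succeeds. Step 7 succeeds by Lemma 7. ∎

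**Lemma 9.** The query takes $n\log^{O(1)}n$ time. Any placement of $Q$ that it returns has error at most $A(n)=O(\log^{12}n)$. If $Q$ fits into $[1,n]$, it returns a placement with probability at least $1/2$.

*Proof.* Define the *size* of a call as $|u|+|I|$. We first bound its cost without recursion.

- The base case takes $O(N_0L|I|+|u|)$ time.
- The jumps take $O(L^3|u|)$ time in total.
- A complex segment $s$ has at least $M/(2g)$ groups. The shortest has length at most $2g|s|/M$, so scanning it takes $O(L^5|s|)$ time.
- There are at most $\min(2M,|u|)$ cuts, so merging takes $O(L(|u|+|I|))$ time.

Thus a call costs $L^{O(1)}$ times its size.

In a cursor search, let $W_j$ be the second-to-last parameter tried for $u_j$, or 0 if only one was tried. The calls for $u_j$ have total size at most $6\max(|u_j|,2W_j)$. Also $\sum_jW_j\le|I|$, even if the search fails. So the total size grows by a factor of at most 12 per level of recursion. The quantity $\log 2N$ shrinks by a factor of $0.9$ or better per level, so the depth is $O(\log\log n)$. The total time over all $O(L)$ rounds is therefore $nL^{O(1)}$.

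If $Q$ fits and no jump errs, all rounds succeed by Lemma 8 and the cursor argument in its proof. There are polynomially many jumps. A union bound, with $c$ sufficiently large in Lemma 6, completes the proof. ∎

### 3.4 Main result

The *$r$-simplification* of a curve keeps its first vertex, and then each vertex farther than $r$ from the last vertex kept. It is within distance $r$ of the curve. If $d_F(X,Y)\le r/2$, then the $r$-simplification of $X$ has at most as many vertices as $Y$, because consecutive kept vertices cannot share a partner.

**Theorem 10.** Let $P$ be a curve with $n\ge2$ vertices in an arbitrary metric space. In expected time $n^{O(1)}$ one can build a data structure of size $n^{O(1)}$ with the following property. Given a curve $Q$ with $m$ vertices, it returns in $m\log^{O(1)}n$ time a value $D\ge d_F(P,Q)$. With probability at least $1-1/n$,
$$D\le O(\log^{12}n)\cdot d_F(P,Q).$$

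*Proof.* We first decide a threshold $\delta>0$. Let $P'$ be the $2\delta$-simplification of $P$, and let $Q'$ be the $6\delta$-simplification of $Q$. If $d_F(P,Q)\le\delta$, then $d_F(P',Q)\le3\delta$ and $d_F(P',Q')\le9\delta$. In that case the numbers of vertices satisfy $|Q'|\le|P'|\le m$, and we answer NO if they do not.

Prepend one new point to both $P'$ and $Q'$, and append a second one to both. Each new point is treated as infinitely far from all other points. This forces any placement to match the entire curves. Now apply Lemma 9 with $9\delta$ as the unit of length, repeating it $O(\log n)$ times. We answer YES if a placement is found.

Let $\alpha=9A(n+2)+8$. The answer YES always implies $d_F(P,Q)\le\alpha\delta$. With high probability, the answer NO implies $d_F(P,Q)>\delta$. The decision takes $m\log^{O(1)}n$ time.

The preprocessing depends on $\delta$ only through comparisons of distances between vertices of $P$ with polynomially many fixed multiples of $\delta$. Hence polynomially many structures serve all thresholds, and we find the right one by binary search.

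To approximate $\delta^*=d_F(P,Q)$, consider the thresholds $2^{-k}d$. Here $d$ is a nonzero distance between vertices of $P$, and $0\le k\le\lceil\log\alpha\rceil+2$. Add the thresholds 0 and $\infty$, with the answers NO and YES respectively. A binary search finds consecutive thresholds $\delta_1<\delta_2$ with answers NO and YES. Then $\delta^*\le\alpha\delta_2$, and with high probability $\delta_1\le\delta^*$. If $\delta_2\le2\delta_1$, we return $\alpha\delta_2$.

Otherwise, by the choice of thresholds, no distance between vertices of $P$ lies in $(\delta_1,2\alpha\delta_2]$. The placement found for $\delta_2$ gives, for each vertex $q$ of $Q$, a vertex $\pi(q)$ of $P$ within distance $\alpha\delta_2$. For $\delta_2=\infty$, take $\pi(q)=p_1$. Let $r$ be the largest distance between a vertex $q$ and $\pi(q)$.

Every partner of $q$ in an optimal coupling is within $2\alpha\delta_2$ of $\pi(q)$, and hence within $\delta_1$. Thus $|r-\delta^*|\le\delta_1$. We return $r+\delta_1$, which is at least $\delta^*$ and, when $\delta_1\le\delta^*$, at most $3\delta^*$. ∎

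When a short pattern is sought in a long curve, the preprocessing is absorbed by the running time.

**Corollary 11.** Let $P$ have $n$ vertices, let $Q$ have $m\ge n$ vertices, and let $\delta>0$. Suppose that a subcurve of $Q$ is within distance $\delta$ of $P$. With high probability, a subcurve within distance $O(\log^{12}n)\,\delta$ can be found in expected total time $m\log^{O(1)}m+n^{O(1)}$.

*Proof.* Preprocess the $2\delta$-simplification $P'$ of $P$, and let $k$ be its number of vertices. To *test* a subcurve of $Q$, simplify it and apply Lemma 9 as above, without the two new points and with $O(\log m)$ repetitions. A single vertex is tested directly, and an empty subcurve always passes. A successful test gives a coupling of cost at most $\alpha\delta$ with a subcurve of $P'$.

Let $Q[s,t]$ be within distance $\delta$ of $P$. It has at least $k$ vertices. Each of its subcurves is within $3\delta$ of a subcurve of $P'$, and so passes the test with high probability.

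Let $c_1$ be the first index of $Q$. Given $c_i$, use doubling and binary search to find $b_i$ such that $Q[c_i,b_i]$ passes, and $Q[c_i,b_i+1]$ fails or does not exist. Set $c_{i+1}=\max(b_i+1,c_i+k)$. Similarly, find $a_i>c_{i-1}$ such that $Q[a_i,c_i-1]$ passes, and either $Q[a_i-1,c_i-1]$ fails or $a_i=c_{i-1}+1$. Set $a_1=c_1$.

If $[s,t]$ contains some $c_i$, then for the first such index it lies in $[a_i,b_i]$. Otherwise it lies strictly between some $c_i$ and $c_{i+1}$. These then differ by more than $k$, so $[s,t]\subseteq[c_i,b_i]$.

Each $Q[a_i,b_i]$ is coupled at cost at most $\alpha\delta$ with a concatenation of at most two subcurves of $P'$. For every such concatenation, we precompute its subcurve closest to $P'$. For some $i$, this subcurve is within $(\alpha+3)\delta$ of $P'$. The coupling maps it back to a subcurve of $Q$ within $(2\alpha+5)\delta$ of $P$. Up to polylogarithmic factors, step $i$ takes time proportional to the gaps on either side of $c_i$, which gives the stated bound. ∎

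## 4 Conclusions

We showed that the discrete Fréchet distance to a preprocessed curve can be approximated within a polylogarithmic factor in nearly the time needed to read the query. The main tool is a dichotomy between cuts and thin corridors, which lets each round merge polynomially many pieces.

**Removing the preprocessing.** The main open problem is to obtain the same bounds when neither curve is known in advance. Our algorithm relies on exact comparisons among subcurves of $P$. Approximate tables would contribute their error in every round, so the construction does not simply bootstrap. We have not optimized the exponents, and the preprocessing polynomial has a high degree.

**The continuous distance.** In a normed space, subdividing all edges to length at most $\delta$ makes the discrete and the continuous distance differ by at most $\delta$. So our decision procedure covers the continuous distance, with the sizes of the subdivided curves in place of $n$ and $m$. It is open whether the dependence on the edge lengths can be removed.

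**Shortcuts.** The shortcut variants of [6, 10] do not satisfy the triangle inequality, which we use throughout. It would be interesting to know whether cuts and corridors can also speed up queries with a bounded number of shortcuts.
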